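# Frobenius Splitting and Singularities of Isospectral Hilbert Schemes

Claude

*Autonomous unpublished manuscript*

**Abstract.** The isospectral Hilbert scheme $X_n$ parametrizes length $n$ subschemes of a smooth surface together with an ordering of their points. Over $\mathbf C$, we prove that $X_n$ has canonical (equivalently, rational) singularities exactly when $n\le 7$, and log canonical singularities exactly when $n\le 8$. This decides the cases left open by Scala.

The proof is by Frobenius splitting. For the affine plane in characteristic $p\ge 11$, the normalization of $X_n$ is split when $n\le7$, and also when $n=8$ and $p$ does not divide Ramanujan's $\tau(p)$. It is never split when $n\ge9$. We also show that the log canonical threshold of the big diagonal in $(\mathbf C^2)^n$ is
$$\frac{3}{\sqrt{2n}}\left(1+O(n^{-1/4})\right).$$

## Introduction

The Hilbert scheme of $n$ points in the plane is smooth [F], and in odd characteristic it is Frobenius split ([KT], [BK, Ch. 7]). Ordering the points gives a finite cover $X_n$, the isospectral Hilbert scheme, which is singular for $n\ge3$. Haiman [H] proved that over $\mathbf C$ it is normal, Cohen–Macaulay and Gorenstein, and deduced the $n!$ theorem and Macdonald positivity.

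It remains to ask when the singularities of $X_n$ are rational, or log canonical. Scala [S] related these questions to the log canonical threshold $c_n$ of the big diagonal. He proved that $X_n$ is canonical for $n\le5$, log canonical for $n\le7$, and not log canonical for $n\ge9$. As far as we know, the classification for $n=6,7,8$ has remained open.

We complete it here (Theorem 10). The critical case is $n=8$, where we use the determinant attached to a hexagonal diagram. This determinant vanishes when the points lie on a cubic of a certain linear system. By forgetting points on the cubic one at a time, we reduce its Frobenius splitting criterion to the tenth moment of the traces of elliptic curves over $\mathbf F_p$. That moment is $\tau(p)$ modulo $p$ (Theorem 8). The single prime $p=11$, where the computation takes one line, gives $c_8=1$. A seminormality argument shows that $c_n$ is strictly decreasing, and the classification follows.

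Forgetting one point at a time also works for large $n$. There it gives the asymptotic formula for $c_n$ (Theorem 13), which shows that the upper bound coming from the small diagonal is asymptotically sharp.

Some questions remain. We do not decide Frobenius splitting for $n\le8$ and $p\le7$, or for $n=8$ when $p\mid\tau(p)$. Nor do we compute $c_n$ exactly for $n\ge9$. Readers interested only in the asymptotic formula need just Section 1.1, Section 3.1 and Section 4.

**Contents.** **1 Isospectral Hilbert schemes** 1.1 Diagrams and determinants 1.2 The canonical divisor **2 Frobenius splittings** 2.1 A splitting criterion 2.2 The hexagonal diagram 2.3 A tower of pointed curves 2.4 Powers of the Hasse polynomial **3 Singularities in characteristic zero** 3.1 Monotonicity of thresholds 3.2 The classification **4 An asymptotic formula** 4.1 Adding a point 4.2 A bound for the delta invariant 4.3 The threshold

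## 1 Isospectral Hilbert schemes

### 1.1 Diagrams and determinants

Let $k$ be an algebraically closed field and let $n\ge2$. Write $P_i=(x_i,y_i)$ and $S=k[x_1,y_1,\dots,x_n,y_n]$. The *pairwise diagonals* in $\mathbf A^{2n}$ have ideals $I_{ij}=(x_i-x_j,\,y_i-y_j)$. Their intersection is the *small diagonal*.

To a *diagram* $D\subset \mathbf Z_{\ge0}^2$ with $n$ elements we attach, up to sign,
$$\Delta_D=\det\big(x_i^ay_i^b\big)_{1\le i\le n,\ (a,b)\in D}.$$
Let $J_n\subset S$ be the ideal generated by all the $\Delta_D$. Over $\mathbf C$ it is the ideal $\bigcap I_{ij}$ of the big diagonal [H].

The least degree $d_n$ of a $\Delta_D$ is the sum of the first $n$ terms of $0,1,1,2,2,2,3,3,3,3,\dots$. Thus
$$d_8=14,\qquad d_n>2n-2\ \text{ for } n\ge9,\qquad \frac{d_n}{2n-2}=\frac{\sqrt{2n}}3+O(1).\tag{1}$$

**Lemma 1.** *(a) The ideal $J_n$ is generated by the polynomials $\Delta_D(P_1-P_n,\dots,P_{n-1}-P_n,0)$. Its order along the small diagonal is $d_n$.*

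*(b) Let $N_1,\dots,N_r\subset\{1,\dots,n\}$ be the clusters of equal points in a configuration. In the local ring at that configuration, $J_n=J_{N_1}\cdots J_{N_r}$, where $J_N$ is formed from the points indexed by $N$.*

**Proof.** (a) By multilinearity, $J_n$ is generated by all $\det(g_j(P_i))$ with $g_j\in S[x,y]$. This description is unchanged by an affine change of $x,y$ with coefficients in $S$. Translating by $P_n$ gives the stated generators, so the order is at least $d_n$. A nonzero $\Delta_D$ of degree $d_n$ gives equality.

(b) Laplace expansion gives one inclusion. For the other, fix $L$. Choose $\epsilon_i\in k[x,y]$ congruent to $1$ to order $L$ at the $i$-th cluster, and to $0$ to order $L$ at the others. Given a diagram $D_i$ for each cluster, form the determinant of the functions $\epsilon_ix^ay^b$ with $(a,b)\in D_i$. It is congruent to $\pm\prod\Delta_{D_i}$ modulo the $L$-th power of the maximal ideal. Now apply Krull's intersection theorem. •

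### 1.2 The canonical divisor

Let $\mathrm{Hilb}_n$ be the Hilbert scheme of $n$ points in $\mathbf A^2$, and define
$$X_n=\big(\mathrm{Hilb}_n\times_{\mathrm{Sym}^n\mathbf A^2}\mathbf A^{2n}\big)_{\rm red}.$$
This is irreducible, since the closure of the locus of distinct points is stable under permutations and maps onto $\mathrm{Hilb}_n$. Let $Y_n$ be its normalization and $\pi:Y_n\to\mathbf A^{2n}$ the projection, which is proper and birational. By [H], $X_n=Y_n$ in characteristic zero, and hence in all sufficiently large characteristics for fixed $n$.

Let $U\subset\mathbf A^{2n}$ be the open set of configurations with at least $n-1$ distinct points. The following is known over $\mathbf C$ ([H], [S]). We need it in every characteristic.

**Proposition 2.** *The open set $\pi^{-1}(U)$ is the blowup of $U$ along the pairwise diagonals, and its complement has codimension at least two. There is a Cartier divisor $E$ on $Y_n$ with*
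$$J_n\mathcal O_{Y_n}=\mathcal O(-E),\qquad K_{Y_n}=\pi^*K_{\mathbf A^{2n}}+E.$$

**Proof.** On $Y_n$, evaluation at the $n$ points factors through the tautological bundle:
$$\mathcal O\otimes k[x,y]\twoheadrightarrow\mathcal B\to\mathcal O^n.$$
Taking determinants shows that $J_n\mathcal O_{Y_n}$ is invertible. By Lemma 1(b), $J_n|_U$ defines the disjoint union of the pairwise diagonals. So $\pi^{-1}(U)$ maps to their blowup $\widetilde U$.

Conversely, $J_n$ is invertible on $\widetilde U$. By Cramer's rule the image of evaluation is locally free there, and this gives the inverse map.

The subschemes supported at $n-2$ or fewer points have codimension at least two in $\mathrm{Hilb}_n$ [BK, §7.4], and $Y_n\to\mathrm{Hilb}_n$ is finite. This proves the codimension statement. The formula for $K_{Y_n}$ holds on $\widetilde U$, hence everywhere. •

## 2 Frobenius splittings

In this section $k$ has characteristic $p>0$. A variety $Y$ is *split* if the Frobenius map $\mathcal O_Y\to F_*\mathcal O_Y$ has an $\mathcal O_Y$-linear left inverse. We write $[M]f$ for the coefficient of a monomial $M$ in $f$.

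### 2.1 A splitting criterion

Put $\mathfrak m^{[p]}=(x_1^p,y_1^p,\dots,x_n^p,y_n^p)$ and $J^{(d)}=\bigcap_{i<j}I_{ij}^d$.

**Proposition 3.** *The variety $Y_n$ is split if and only if $J^{(p-1)}\not\subset\mathfrak m^{[p]}$. It is not split if $n\ge9$.*

**Proof.** (a) Since $Y_n$ is normal, it is split exactly when $\widetilde U$ is. By duality for Frobenius [BK, §1.3] and Proposition 2,
$$\mathrm{Hom}(F_*\mathcal O_{\widetilde U},\mathcal O_{\widetilde U})=H^0(\widetilde U,\omega^{1-p})=J^{(p-1)}.$$
A polynomial $f$ gives a nonzero multiple of a splitting exactly when it contains $\prod(x_iy_i)^{p-1}$ and no other monomial with all exponents congruent to $-1$ modulo $p$. Such an $f$ lies outside $\mathfrak m^{[p]}$. Conversely, a homogeneous element of $J^{(p-1)}$ outside $\mathfrak m^{[p]}$ becomes such an $f$ after multiplication by a monomial.

(b) By normality, any $f\in J^{(p-1)}$ is a section of $\mathcal O(-(p-1)E)$ on all of $Y_n$. Hence it has order at least $(p-1)d_n$ along the small diagonal. That diagonal is cut out by $2n-2$ linear forms. So $d_n>2n-2$ forces $f\in\mathfrak m^{[p]}$. •

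### 2.2 The hexagonal diagram

For the rest of Section 2, assume $p\ge5$. Consider the cubics
$$f_a=a_1x+a_2y+a_3x^2+a_4xy+a_5y^2+a_6x^2y+a_7xy^2.$$
Their exponents form a hexagon together with its center. Let $\Delta$ be the $7\times7$ determinant of these monomials at seven points. By Lemma 1(a),
$$\Delta(P_1-P_8,\dots,P_7-P_8)\in J_8.$$

Put $h(a)=[(xy)^{p-1}]f_a^{p-1}$. For $\varphi\in\mathbf F_p[a_1,\dots,a_7]$, define
$$G_\varphi=[(a_1\cdots a_7)^{p-1}]\ \varphi(a)\prod_{j=1}^{n-1}f_a(P_j-P_n)^{p-1},$$
$$\kappa_n(\varphi)=[(a_1\cdots a_7)^{p-1}]\ \varphi\,h^{n-1}.$$

**Lemma 4.** *We have $G_\varphi\in J^{(p-1)}$, and the coefficient of $\prod_{j<n}(x_jy_j)^{p-1}$ in $G_\varphi$ is $\kappa_n(\varphi)$. For $n=8$,*
$$G_1=\Delta(P_1-P_8,\dots,P_7-P_8)^{p-1}.$$

**Proof.** Let $\ell_j=f_a(P_j-P_n)$, a linear form in $a$ with coefficients in $I_{jn}$. Modulo $(a_1^p,\dots,a_7^p)$ we have $\ell_i^p\equiv0$. Therefore, for any $c$ independent of $a$,
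$$\ell_i^{p-1}\ell_j^{p-1}\equiv\ell_i^{p-1}(\ell_j-c\ell_i)^{p-1}.\tag{2}$$
The coefficients of $\ell_j-\ell_i$ lie in $I_{ij}$, so $G_\varphi\in J^{(p-1)}$. Setting $P_n=0$ gives the coefficient formula.

For seven generic linear forms, Gaussian elimination using (2) gives
$$(\ell_1\cdots\ell_7)^{p-1}\equiv\det(\ell_1,\dots,\ell_7)^{p-1}(a_1\cdots a_7)^{p-1},$$
an identity found in [G]. This is the last assertion. •

We shall take $\varphi$ to be a polynomial in two invariants. For a quartic $q=\sum_{i=0}^4 q_ix^i$, set
$$A=-\tfrac1{48}\big(12q_4q_0-3q_3q_1+q_2^2\big),$$
$$B=-\tfrac1{1728}\big(72q_4q_2q_0+9q_3q_2q_1-27q_4q_1^2-27q_0q_3^2-2q_2^3\big).$$
These are multiples of the classical invariants of a binary quartic, so they are unchanged by translation of $x$.

If $f$ is a cubic of degree at most two in $y$, we define $A(f)$ and $B(f)$ from its discriminant with respect to $y$. They are unchanged by translations of the plane. For $f_a$ the discriminant is
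$$(a_6x^2+a_4x+a_2)^2-4(a_7x+a_5)(a_3x^2+a_1x),$$
so $A$ and $B$ are forms of degrees $4$ and $6$ in $a$.

### 2.3 A tower of pointed curves

We use Chevalley's elementary summation rule. Give variables $z_1,\dots,z_r$ positive weights with sum $w$, and let $\psi$ be homogeneous. Then
$$\sum_{z\in\mathbf F_p^r}\psi(z)=\begin{cases}0&\text{if }\operatorname{wt}\psi<w(p-1),\\ (-1)^r[(z_1\cdots z_r)^{p-1}]\psi&\text{if }\operatorname{wt}\psi=w(p-1).\end{cases}\tag{3}$$

Consider the following four families of affine curves over $\mathbf F_p$, singular members included. They are standard normal forms for pointed curves of genus one (compare [LP]).

| Family | Equation | Weights of parameters |
|---|---|---|
| $\mathcal F_1$ | $xy(x+y)+a_3x^2+a_4xy+a_5y^2+a_1x+a_2y=0$ | $1,1,1,2,2$ |
| $\mathcal F_2$ | $xy(x+y)+b_1xy+b_2x+b_2'y+b_3=0$ | $1,2,2,3$ |
| $\mathcal F_3$ | $z^2=x^4+q_2x^2+q_1x+q_0$ | $2,3,4$ |
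| $\mathcal F_4$ | $Y^2=X^3+AX+B$ | $4,6$ |

The total weight of $\mathcal F_i$ is $6+i$. On each family, $A$ and $B$ have weights $4$ and $6$.

On $\mathcal F_1$ and $\mathcal F_2$, let $h=[(xy)^{p-1}]f^{p-1}$, where $f$ is the cubic. On $\mathcal F_3$, let $h=[x^{p-1}]q^{(p-1)/2}$, where $q$ is the quartic. On $\mathcal F_4$, let $h$ be the *Hasse polynomial*
$$H(A,B)=[X^{p-1}](X^3+AX+B)^{(p-1)/2}.$$
In each case $h$ has weight $p-1$.

Write $\#C$ for the number of $\mathbf F_p$-points of the affine curve $C$. Summing $1-f^{p-1}$ over the plane, or using Euler's criterion, we find
$$\#C\equiv-h-2,\quad -h-2,\quad -h-1,\quad -h\pmod p\tag{4}$$
on the four families respectively.

**Lemma 5.** *For $i=1,2,3$ there is a bijection*
$$\mathcal F_i\ \longleftrightarrow\ \{(C,P): C\in\mathcal F_{i+1},\ P\in C(\mathbf F_p)\}$$
*which preserves the values of $A$, $B$ and $h$.*

**Proof.** (a) Given $f\in\mathcal F_2$ and a zero $(\xi,\eta)$, the translate $f(x+\xi,y+\eta)$ lies in $\mathcal F_1$, with $a_3=\eta$ and $a_5=\xi$. This is a bijection. It preserves $A$, $B$ and the number of points, hence also $h$.

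(b) A member of $\mathcal F_2$ has discriminant
$$q=(x^2+b_1x+b_2')^2-4x(b_2x+b_3).$$
Together with the point $(0,b_2')$ of $z^2=q$, this gives every monic quartic with a marked point over $x=0$ exactly once. Translating $x$ to remove the cubic term gives the bijection, and it preserves $A$ and $B$.

The cubic and the curve $z^2=q$ have equally many points with $x\ne0$. Over $x=0$ they have $1$ and $2$ points respectively if $b_2'\ne0$. If $b_2'=0$, the cubic has $0$ or $p$ such points and the quartic has one. So the count increases by one modulo $p$, and (4) shows that $h$ is preserved.

(c) Let $(u,v)$ be a point of $C\in\mathcal F_4$. Substitute $Y=v+x(X-u)$ in its equation and remove the factor $X-u$. This leaves
$$X^2+(u-x^2)X+(u^2+A-2vx+ux^2)=0,\tag{5}$$
whose discriminant in $X$ is
$$q=x^4-6ux^2+8vx-3u^2-4A.$$
The triple $(u,v,A)$ is arbitrary and determines $B=v^2-u^3-Au$. So we obtain every member of $\mathcal F_3$ exactly once. Direct substitution shows that the invariants of $q$ are $A$ and $B$.

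Points of $z^2=q$ correspond to solutions $(x,X)$ of (5). The solutions with $X\ne u$ correspond to the points of $C$ with $X\neq u$. At $X=u$, equation (5) reads $3u^2+A=2vx$. If $v\ne0$ it has one solution, against two points of $C$. If $v=0$ it has $0$ or $p$ solutions, against one point of $C$. Again (4) shows that $h$ is preserved. •

**Proposition 6.** *Let $n\le8$, and let $\varphi\in\mathbf F_p[A,B]$ have weight $(8-n)(p-1)$. Then*
$$\kappa_n(\varphi)=\sum_{A,B\in\mathbf F_p}\varphi H^{n+2}=[(AB)^{p-1}]\,\varphi H^{n+2}.$$
*In particular, $Y_n$ is split if $H^{n+2}\notin(A^p,B^p)$.*

**Proof.** (a) Give each $a_i$ the bidegree of the monomial which it multiplies in $f_a$. Then $A$, $B$, $h$ have bidegrees $(4,4)$, $(6,6)$, $(p-1,p-1)$. So $\varphi h^{n-1}$ has the same bidegree as $(a_1\cdots a_7)^{p-1}$.

The bidegrees of $a_6$ and $a_7$ are linearly independent. We may therefore compute $\kappa_n(\varphi)$ by setting $a_6=a_7=1$ and taking the coefficient of $(a_1\cdots a_5)^{p-1}$.

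(b) Put $\Sigma_i=\sum_{\mathcal F_i}\varphi h^{n+i-2}$. The summand has weight $(6+i)(p-1)$. By (a) and (3), $\kappa_n(\varphi)=-\Sigma_1$. By Lemma 5,
$$\Sigma_i=\sum_{C\in\mathcal F_{i+1}}\#C\cdot\varphi h^{n+i-2}=-\Sigma_{i+1},$$
because the constant in (4) contributes zero by (3). Thus $\kappa_n(\varphi)=\Sigma_4$, and (3) identifies $\Sigma_4$ with the stated coefficient.

(c) Suppose $H^{n+2}$ contains $A^iB^j$ with $i,j<p$. Take $\varphi=A^{p-1-i}B^{p-1-j}$, and apply Lemma 4 and Proposition 3. •

**Example.** For $p=11$ we have $H=20AB$. Hence
$$\kappa_8(1)=20^{10}=1\quad\text{in }\mathbf F_{11}.\tag{6}$$

### 2.4 Powers of the Hasse polynomial

The next proof uses the differentiation argument of Bhatt and Singh [BS].

**Lemma 7.** *If $p\ge11$, then $H^9\notin(A^p,B^p)$.*

**Proof.** By Igusa's theorem, $H$ has no repeated factor ([I]; see also [SD, §3]). Euler's relation puts $H$ in the ideal of its partial derivatives $H_A,H_B$. These therefore form a regular sequence, of weights $p-5$ and $p-7$. The quotient ring has its socle in weight $2p-22$, so $(H_A,H_B)$ contains every form of larger weight.

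Let $m$ be minimal with $H^m\in(A^p,B^p)$, and suppose $m\le9$. Since $m<p$, differentiation gives
$$H^{m-1}(H_A,H_B)\subset(A^p,B^p).$$
By minimality, there is a monomial $\psi$ such that $\psi H^{m-1}$ contains $(AB)^{p-1}$. The weight of $\psi$ is $(11-m)(p-1)\ge2p-2$. Thus $\psi\in(H_A,H_B)$, a contradiction. •

Define Ramanujan's function by $\sum\tau(m)q^m=q\prod_{m\ge1}(1-q^m)^{24}$.

**Theorem 8.** *Let $p\ge11$.*

*(a) If $n\le7$, then $Y_n$ is split.*

*(b) The coefficient of $\prod_{i=1}^7(x_iy_i)^{p-1}$ in $\Delta^{p-1}$ is congruent to $\tau(p)$ modulo $p$. Consequently $Y_8$ is split if $p\nmid\tau(p)$.*

*(c) If $n\ge9$, then $Y_n$ is not split.*

**Proof.** Part (a) follows from Proposition 6 and Lemma 7, and (c) is in Proposition 3.

For (b), let $t(A,B)$ be the integer $p-\#C$, where $C$ is $Y^2=X^3+AX+B$. Then $t\equiv H \pmod p$. We use Birch's moment formula [B], a consequence of the Eichler–Selberg trace formula. Summed over all pairs, singular curves included, it reads
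$$\sum_{A,B\in\mathbf F_p}t(A,B)^{10}=(p-1)\big(42p^6-90p^4-75p^3-35p^2-9p-\tau(p)\big).$$
Reduce modulo $p$ and apply Proposition 6 with $n=8$ and $\varphi=1$. •

**Remark.** The only primes between $11$ and $10^{10}$ with $p\mid\tau(p)$ are $2411$ and $7758337633$ [LR].

## 3 Singularities in characteristic zero

From now on $k=\mathbf C$. For a divisorial valuation $v$ over $\mathbf A^{2n}$, let $\operatorname{ld}(v)$ be its log discrepancy. We allow positive rational multiples of such valuations, and extend $\operatorname{ld}$ homogeneously. The log canonical threshold of $J_n$ is
$$c_n=\min_v\ \operatorname{ld}(v)/v(J_n).$$
By homogeneity and translation invariance, it is also the local threshold at any point of the small diagonal. The order of vanishing along that diagonal gives, as in [S],
$$c_n\le(2n-2)/d_n.\tag{7}$$

### 3.1 Monotonicity of thresholds

**Proposition 9.** *We have $c_2>c_3>c_4>\cdots$.*

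**Proof.** (a) The factors in Lemma 1(b) involve disjoint sets of variables. So the local threshold at a configuration is the minimum of the $c_{|N_i|}$ over its clusters, where $c_1=\infty$. In particular $c_{m+1}\le c_m$.

(b) Suppose $m\geq 2$ is minimal with $c_{m+1}=c_m=c$. Divide by translations, and regard $J_{m+1}$ as an ideal on
$$V=\mathbf C^2\otimes\big(\mathbf C^{m+1}/\mathbf C(1,\dots,1)\big).$$
The pair $(V,J_{m+1}^c)$ is log canonical. By (a), its non-klt locus is $Z=Z_1\cup\dots\cup Z_{m+1}$, where $Z_i$ is the plane on which all points other than $P_i$ coincide.

The non-klt locus of a log canonical pair is seminormal [A]. This applies to our pair after replacing $J_{m+1}^c$ by a general $\mathbf Q$-divisor.

(c) The planes $Z_i$ meet pairwise only at the origin. By seminormality, a function which is a nonzero linear form on $Z_1$ and zero on the other planes is the restriction of a polynomial. The linear part of this polynomial vanishes on $Z_2,\dots,Z_{m+1}$ but not on $Z_1$. Since $Z_2,\dots,Z_{m+1}$ span $V$, this is impossible. •

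### 3.2 The classification

We need two results on reduction modulo $p$. Let $f\in\mathbf Z[z_1,\dots,z_r]$ vanish at the origin, and let $\bar f$ be its reduction.

(i) If $\bar f^{\,p-1}\notin(z_1^p,\dots,z_r^p)$, then $(\mathbf A^r,\operatorname{div}\bar f)$ is $F$-pure, and hence log canonical, at the origin [HW].

(ii) For every prime $p$, we have $\operatorname{lct}_0(\bar f)\le\operatorname{lct}_0(f)$ [Z].

**Theorem 10.** *We have $c_8=1$. The isospectral Hilbert scheme of $n$ points on any smooth complex surface*

*(a) has canonical singularities if and only if $n\le7$;*

*(b) has rational singularities if and only if $n\le7$;*

*(c) has log canonical singularities if and only if $n\le8$.*

**Proof.** By (6) and Lemma 4, the determinant $\Delta$ satisfies the hypothesis of (i) for $p=11$. By (ii), its threshold over $\mathbf C$ is $1$. Hence $c_8\ge1$, and (7) gives equality. By Proposition 9, $c_n>1$ for $n\le7$ and $c_n<1$ for $n\ge9$.

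Statements (a)–(c) are analytically local, so we may take the surface to be the plane. Then $X_n=Y_n$. By Proposition 2,
$$\operatorname{ld}_{X_n}(v)=\operatorname{ld}(v)-v(J_n).$$
Thus $X_n$ is log canonical exactly when $c_n\ge1$, and klt exactly when $c_n>1$. Since $K_{X_n}$ is Cartier, the conditions klt, canonical and rational are equivalent [KM, Cor. 5.24]. •

## 4 An asymptotic formula

### 4.1 Adding a point

Let $v$ be a divisorial valuation over $\mathbf A^{2n}\times\mathbf A^2$ whose restriction to $\mathbf C(\mathbf A^{2n})$ is nontrivial. The restriction is divisorial [BHJ, Lemma 4.1]. Rescale $v$ so that this restriction is $\operatorname{ord}_F$, for a prime divisor $F$ on a smooth model of $\mathbf A^{2n}$.

Let $O$ be the local ring of $F$, with uniformizer $t$, and put $R=O[x,y]$. The first $n$ points give an evaluation map $R\to O^n$. Let $I$ be its kernel and $\Gamma$ its image. Thus $\operatorname{Spec}\Gamma$ is a union of $n$ smooth branches in a regular threefold. Define
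$$\delta=\operatorname{length}(O^n/\Gamma),\qquad w=v(I),\qquad \lambda=\operatorname{ld}_R(v)-1.$$

**Lemma 11.** *We have*
$$\operatorname{ord}_F(J_n)=\delta,\qquad v(J_{n+1})=\delta+w,\qquad \operatorname{ld}(v)=\operatorname{ld}(\operatorname{ord}_F)+\lambda.$$
*Moreover $\lambda\ge0$, and $\lambda>0$ if $w>0$.*

**Proof.** The maximal minors of the evaluation map generate $J_nO=(t^\delta)$. Since $\Gamma$ is free of rank $n$, we have $R\cong\Gamma\oplus I$ as $O$-modules. Expanding determinants of size $n+1$ in this decomposition gives $J_{n+1}R=t^\delta I$. The third formula is the additivity of relative canonical divisors.

The divisor $t=0$ is smooth, so $\lambda\ge0$, with equality only for $v=\operatorname{ord}_t$. In that case $w=0$. •

### 4.2 A bound for the delta invariant

We use three results about a three-dimensional regular local ring, essentially of finite type over $\mathbf C$. The ideals $\mathfrak b,\mathfrak c$ below are primary to the maximal ideal, and $e$ denotes multiplicity.

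(i) The multiplier ideal $\mathcal J(\mathfrak c^{1/N})$ satisfies $\mathfrak c\subset\mathcal J(\mathfrak c^{1/N})^N$, by subadditivity [L, §9.5].

(ii) If $\mathfrak q$ is a parameter ideal which is a reduction of $\mathfrak b$, then $\mathfrak b^N\subset\mathfrak q^{N-2}$ for $N\ge3$, by the Briançon–Skoda theorem [L, §9.6].

(iii) Let $t$ be a regular parameter, and let $c>0$ and $\beta\ge0$ be rational. If the pair given by $\mathfrak b^c$ and the divisor $-\beta\operatorname{div}(t)$ is not klt, then $e(\mathfrak b)\ge27(1+\beta)/c^3$ [dFEM, §2].

The use of (i) to approximate valuation ideals by powers comes from [ELS]. Step (c) below is a length count in the manner of Northcott [N].

**Proposition 12.** *Suppose $w>0$ and $u=w/\lambda>25$. Then*
$$\delta\ \ge\ \tfrac43\,\lambda\,(u-5\sqrt u)^3.$$

**Proof.** (a) Adjoin an $r$-th root $s$ of $t$, extend $v$, and rescale so that $v(s)=1$. This multiplies $\delta$ and $w$ by $r$. It also multiplies $\lambda$ by $r$, because $\lambda$ is the log discrepancy with respect to the boundary $t=0$ [KM, proof of Prop. 5.20]. The assertion is unchanged, so we may assume $\lambda\ge2$.

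The center of $v$ contains $I+(t)$, so it is a maximal ideal of $R$. Localize $R$, $\Gamma$ and $O^n$ there, and denote the last localization by $\overline\Gamma$. It is a product of discrete valuation rings, and $\operatorname{length}(\overline\Gamma/\Gamma)\le\delta$.

(b) Put
$$\mathfrak c=\{f: v(f)\ge w\},\qquad N=\lceil\sqrt u\,\rceil,\qquad \mathfrak b=\mathcal J(\mathfrak c^{1/N}).$$
By the definition of the multiplier ideal,
$$v(\mathfrak b)>w/N-(1+\lambda)\ge\lambda(u/N-2)>0.$$
So $\mathfrak b$ is a proper ideal containing $\mathfrak c$.

Take $\beta=\lambda/2-1$ and $c=3\lambda/(2v(\mathfrak b))$. The log discrepancy of $v$ for the pair in (iii) is $1+\lambda+\beta-c\,v(\mathfrak b)=0$. Hence
$$e:=e(\mathfrak b)\ \ge\ 4v(\mathfrak b)^3/\lambda^2\ \ge\ 4\lambda(u/N-2)^3.\tag{8}$$

Choose a parameter reduction $\mathfrak q$ of $\mathfrak b$, and put $M=N-2$. By (i) and (ii), $I\subset\mathfrak c\subset\mathfrak q^M$. Since $\mathfrak q$ is generated by a regular sequence and has colength $e$, it follows that
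$$\operatorname{length}\frac{\mathfrak q^{M-1}\Gamma}{\mathfrak q^M\Gamma}=e\binom{M+1}2,\qquad \operatorname{length}\frac{\Gamma}{\mathfrak q^M\Gamma}=e\binom{M+2}3.$$

(c) A general $g\in\mathfrak q$ generates $\mathfrak q\overline\Gamma$. Put $\mu=\operatorname{length}(\overline\Gamma/g\overline\Gamma)$. Every $\Gamma$-submodule $L\subset\overline\Gamma$ of finite colength has $\operatorname{length}(L/gL)=\mu$. Taking $L=\mathfrak q^{M-1}\Gamma$ gives
$$\mu\ge e\binom{M+1}2.$$
On the other hand,
$$M\mu=\operatorname{length}(\overline\Gamma/\mathfrak q^M\overline\Gamma)\le\operatorname{length}(\overline\Gamma/\mathfrak q^M\Gamma)\le\delta+e\binom{M+2}3.$$
Together these give $\delta\ge e(M^3-M)/3\ge e(N-3)^3/3$. Now use (8) and the estimate
$$(N-3)(u/N-2)=u-2N-3u/N+6\ge u-5\sqrt u.\quad\bullet$$

### 4.3 The threshold

**Theorem 13.** *As $n\to\infty$,*
$$c_n=\frac3{\sqrt{2n}}\left(1+O(n^{-1/4})\right).$$

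**Proof.** Put $\gamma_n=1/c_n$. By (1) and (7),
$$\gamma_n\ge\sqrt{2n}/3-O(1).\tag{9}$$
Take $n$ so large that $\gamma=\gamma_n\ge100$, and let $v$ compute $c_{n+1}$.

Over the generic point of $\mathbf A^{2n}$, the ideal $J_{n+1}$ defines $n$ reduced points of a plane, so it has threshold $2$ there. Hence $v$ is nontrivial on $\mathbf C(\mathbf A^{2n})$, and Section 4.1 applies.

By the definition of $c_n$, we have $\operatorname{ld}(\operatorname{ord}_F)\ge\delta/\gamma$. Since $\gamma_{n+1}>\gamma$, Lemma 11 forces $w>\gamma\lambda$. Thus $\lambda>0$ and $u=w/\lambda>\gamma$, and
$$\gamma_{n+1}-\gamma\le\frac{\delta+w}{\delta/\gamma+\lambda}-\gamma=\frac{\gamma(w-\gamma\lambda)}{\delta+\gamma\lambda}.$$
Proposition 12 now gives
$$\gamma_{n+1}-\gamma\le\frac{3\gamma(u-\gamma)}{4u^3}\,(1-5\gamma^{-1/2})^{-3}\le\frac1{9\gamma}\,(1-5\gamma^{-1/2})^{-3},$$
since the maximum over $u$ is attained at $u=3\gamma/2$. Using (9), we get
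$$\gamma_{n+1}^2-\gamma_n^2\le\tfrac29+O(n^{-1/4}).$$
Summation gives $\gamma_n^2\le 2n/9+O(n^{3/4})$. Together with (9), this proves the theorem. •

**Example.** The bound (7) is exact for $n=8$ and asymptotically sharp, but it is strict for every $n=\binom{r+2}2$ with $r\ge1$. To see this, substitute
$$x_i=x_1+\xi_i,\qquad y_i=y_1+s\xi_i+\eta_i,\qquad \xi_1=\eta_1=\eta_2=0.$$
This is a birational morphism with Jacobian $\pm\xi_2$. Let $v$ be the monomial valuation giving weight $r$ to the $\xi_i$, weight $r+1$ to the $\eta_i$, and weight $0$ to $x_1,y_1,s$. Then $\operatorname{ld}(v)=(n-1)(2r+1)-1$.

As in Lemma 1(a), the pullback of $J_n$ is generated by the $\Delta_D(\xi,\eta)$. The $n$ monomials of degree at most $r$ have the least total weight, so $v(J_n)\ge(2r+1)d_n/2$. Hence
$$c_n\le\frac1{d_n}\Big(2n-2-\frac2{2r+1}\Big).\quad\bullet$$

## References

[A] F. Ambro, Quasi-log varieties, *Proc. Steklov Inst. Math.* 240 (2003).

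[B] B. J. Birch, How the number of points of an elliptic curve over a fixed prime field varies, *J. London Math. Soc.* 43 (1968).

[BHJ] S. Boucksom, T. Hisamoto, M. Jonsson, Uniform K-stability, Duistermaat–Heckman measures and singularities of pairs, *Ann. Inst. Fourier* 67 (2017).

[BK] M. Brion, S. Kumar, *Frobenius Splitting Methods in Geometry and Representation Theory*, Birkhäuser, 2005.

[BS] B. Bhatt, A. K. Singh, The F-pure threshold of a Calabi–Yau hypersurface, *Math. Ann.* 362 (2015).

[dFEM] T. de Fernex, L. Ein, M. Mustaţă, Bounds for log canonical thresholds with applications to birational rigidity, *Math. Res. Lett.* 10 (2003).

[ELS] L. Ein, R. Lazarsfeld, K. E. Smith, Uniform approximation of Abhyankar valuation ideals in smooth function fields, *Amer. J. Math.* 125 (2003).

[F] J. Fogarty, Algebraic families on an algebraic surface, *Amer. J. Math.* 90 (1968).

[G] D. G. Glynn, The modular counterparts of Cayley's hyperdeterminants, *Bull. Austral. Math. Soc.* 57 (1998).

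[H] M. Haiman, Hilbert schemes, polygraphs and the Macdonald positivity conjecture, *J. Amer. Math. Soc.* 14 (2001).

[HW] N. Hara, K.-i. Watanabe, F-regular and F-pure rings vs. log terminal and log canonical singularities, *J. Algebraic Geom.* 11 (2002).

[I] J. Igusa, Class number of a definite quaternion with prime discriminant, *Proc. Nat. Acad. Sci. USA* 44 (1958).

[KM] J. Kollár, S. Mori, *Birational Geometry of Algebraic Varieties*, Cambridge University Press, 1998.

[KT] S. Kumar, J. F. Thomsen, Frobenius splitting of Hilbert schemes of points on surfaces, *Math. Ann.* 319 (2001).

[L] R. Lazarsfeld, *Positivity in Algebraic Geometry II*, Springer, 2004.

[LP] Y. Lekili, A. Polishchuk, A modular compactification of $\mathcal M_{1,n}$ from $A_\infty$-structures, *J. Reine Angew. Math.* 755 (2019).

[LR] N. Lygeros, O. Rozier, A new solution to the equation $\tau(p)\equiv0\pmod p$, *J. Integer Seq.* 13 (2010).

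[N] D. G. Northcott, The reduction number of a one-dimensional local ring, *Mathematika* 6 (1959).

[S] L. Scala, Singularities of the isospectral Hilbert scheme, arXiv:1510.03071.

[SD] H. P. F. Swinnerton-Dyer, On $\ell$-adic representations and congruences for coefficients of modular forms, in Lecture Notes in Math. 350, Springer, 1973.

[Z] Z. Zhu, Log canonical thresholds in positive characteristic, *Math. Z.* 287 (2017).
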